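\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fff}{\mathsf f}
\newcommand{\ttt}{\mathsf t}
\newcommand{\NC}{\mathsf{NC}^1}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\title{Negation Thresholds for Formulae and Shallow Circuits\\ via Apparent Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many negation gates it takes to compute monotone Boolean functions in logarithmic depth, and by formulae of polynomial size. The answers are $\log n-O(1)$ and $\Omega(n)$; earlier lower bounds stopped at $\log n-O(\log\log n)$ and $n/(\log n)^{O(1)}$. In fact, we obtain a tight trade-off. There is a single-output monotone function in $\NC$ whose depth with $\log(n/K)$ negations is $\Theta(K\log n)$, and whose formula size with $n/K$ negations is $n^{\Theta(K)}$, for all $K$ between a constant and $2^{\sqrt{\log n}/10}$. The proof has three parts: 1) negations are removed by copying, and only the number of copies is retained; 2) small monotone formulae are shown to be unable to separate two sets of inputs whose weights differ by a large constant; 3) this is used to build a long sequence of inputs that such formulae mistake for an increasing one.
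\end{abstract}

%===============================================================================
\section{Introduction}

Our subject is the number of negation gates needed for computing a monotone function efficiently. If efficiency is of no concern then none is needed. However, the obvious way of getting rid of a negation involves a duplication:
\[
C\{\neg\alpha\}\quad\to\quad\alpha\;,\quad C\{\fff\}\;,\quad C\{\ttt\}\quad.
\]
The wire through the gate is cut, the negation-free circuit $\alpha$ is set aside, and the rest of the circuit is taken twice, once for each truth value. We ask how few negations can be left before the cost of removing them becomes unavoidable.

Markov proved that $\lceil\log(n+1)\rceil$ negations suffice for every function of $n$ variables \cite{Mar58}. This many can be attained with a polynomial increase in size \cite{Fis75} and an additive $O(\log n)$ in depth \cite{BNT98}. For formulae of polynomial size, $\lceil n/2\rceil$ negations suffice \cite{Mor09}. So, a strong lower bound against that many negations would be a lower bound against unrestricted computation, and there has been a long effort to get as close as possible to these numbers.

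Amano and Maruoka proved a superpolynomial bound for circuits with $\frac16\log\log n$ negations \cite{AM05}, and Jukna reached $\log n-O(\log\log n)$ for functions with many outputs \cite{Juk04}. For a single output, Rossman reached $(\frac12-o(1))\log n$ in logarithmic depth \cite{Ros15}. Very recently, Andrades proved that the clique function needs $\Omega(\log n)$ negations in polynomial size \cite{And26}, and Karde\c s reached $\log n-O(\log\log n)$ for an $\mathsf{NP}$-complete function \cite{Kar26}. Through a transformation of Guo and Komargodski \cite{GK17}, the last result yields a bound for formulae with $n/(\log n)^{O(1)}$ negations. The remaining gap cannot be closed by applying a monotone lower bound to a small block of variables, because every monotone function of $O(\log n)$ variables has monotone formulae of size $n^{O(1)}$.

We close the gap for circuits of logarithmic depth and for formulae. All monotone functions in $\NC$ can be computed in logarithmic depth with $t(n)$ negations \emph{if and only if} $t(n)\ge\log n-O(1)$. They all have formulae of polynomial size with $t(n)$ negations \emph{if and only if} $t(n)=\Omega(n)$. We do not improve on \cite{Kar26} for polynomial-size circuits of unrestricted depth, where the gap remains.

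Our point of departure is the treatment of cuts by Guglielmi and Gundersen \cite{GG08}. They trace atom occurrences through a derivation and discard its logical structure. An edge from an axiom to a cut is then removed by making two copies of the derivation, with the units $\fff$ and $\ttt$ substituted along the edge, and recursion produces $2^t$ copies for $t$ edges. We treat negation gates in the same way, and we also discard the logic that holds the copies together. What is left is a list of monotone formulae whose values determine the function. Decompositions of this kind are known in circuit complexity \cite{AM05,Ros15,GK17}. Our contribution is to show that, for a suitable function and formulae of polynomial size, the list must have \emph{linear} length, like the list of the variables themselves.

Along an increasing sequence of inputs, each formula in the list changes value at most once. This is no obstacle, as the same is true of a monotone function. So, we build a sequence on which the function behaves as follows:
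\[
0\;\le\;1\;\rightsquigarrow\;0\;\le\;1\;\rightsquigarrow\;0\;\le\;1\;\rightsquigarrow\;\cdots\quad.
\]
The steps $\le$ really increase the input. The steps $\rightsquigarrow$ do not, but small monotone formulae cannot notice. To fit $\Omega(n)$ alternations into $n$ variables, an apparent step may only raise the weight of the input by a constant. We thus need monotone lower bounds on a constant number of consecutive slices of the Boolean cube. On a single slice they would be as hard to prove as general lower bounds \cite{Ber82}, but we find that a large constant number of slices is within reach.

We first recall some standard facts and eliminate negations; then we construct apparent steps, and finally we chain them. The two constructions on which everything rests are the truncated Fourier sum of Lemma~\ref{LemPoly} and the chain of Definition~\ref{DefChain}. The main result is Theorem~\ref{ThMain}.

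%===============================================================================
\section{Background on Circuits}

We fix the terminology and collect the results that we use. More can be found in \cite{Juk12}. The base of $\log$ is $2$.

\begin{defi}
\emph{Circuits} are built from variables and the \emph{units} $\fff=0$ and $\ttt=1$ by binary gates $\wedge$ and $\vee$ and by \emph{negation} gates $\neg$, which can occur anywhere. The \emph{depth} is the largest number of gates on a path. A \emph{formula} is a circuit that is a tree, and its \emph{size} is its number of leaves. A circuit without negations is \emph{monotone}. A circuit \emph{separates} $X$ from $Y$ if its value is $1$ on $X$ and $0$ on $Y$. The class $\NC$ consists of the families of functions with circuits of depth $O(\log n)$. The \emph{weight} $|x|$ of a Boolean vector is its number of ones, and $T_k(x)=1$ if and only if $|x|\ge k$.
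\end{defi}

\begin{rem}
A circuit of depth $d$ unfolds into a formula of size at most $2^d$. Unfolding can multiply negations, which is why we count them separately for circuits and for formulae.
\end{rem}

\begin{prop}\label{PropFacts}
The following hold.
\begin{enumerate}
\item\label{ItThr} \textup{\cite{AKS83,Val84}} Each $T_k$ on $n\ge2$ variables has a monotone formula of depth $O(\log n)$ and size at most $n^{c_0}$, for an absolute constant $c_0$.
\item\label{ItKW} \textup{\cite{KW90}} Let two players hold $x\in X$ and $y\in Y$. If a circuit of depth $d$ separates $X$ from $Y$, they can find an $i$ with $x_i\ne y_i$ by exchanging $d$ bits, and one with $x_i>y_i$ if the circuit is monotone. Conversely, if they can always find an $i$ with $x_i>y_i$ by exchanging $d$ bits, then a monotone formula of depth at most $d$ separates $X$ from $Y$.
\item\label{ItRect} \textup{\cite{KW90}} If a monotone formula of size $s$ separates $X$ from $Y$, then $X\times Y$ is a disjoint union of at most $s$ rectangles $X'\times Y'$, for each of which some variable is $1$ on $X'$ and $0$ on $Y'$.
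\item\label{ItRank} \textup{\cite{Mul87}} The rank of a $p\times p$ matrix over $\F_2$ can be computed in depth $O(\log^2p)$.
\item\label{ItHoe} \textup{\cite{Hoe63}} A sum of $p$ independent variables with values in $[-M,M]$ deviates from its mean by at least $\Delta$, in a given direction, with probability at most $\exp(-\Delta^2/(2pM^2))$.
\end{enumerate}
\end{prop}

%===============================================================================
\section{Elimination of Negations}

In this section we remove negations in two ways. The first turns a circuit into a list of monotone formulae, and prepares the lower bound. The second trades negations for depth, and provides the matching upper bound.

%-------------------------------------------------------------------------------
\subsection{Cutting and Copying}

\begin{defi}
Formulae $\alpha_1,\dots,\alpha_m$ \emph{determine} a function $f$ if $f(x)=f(y)$ whenever $\alpha_i(x)=\alpha_i(y)$ for all $i$.
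\end{defi}

No restriction is placed on how $f$ is obtained from the $\alpha_i$. The first part of the next proposition is essentially in \cite{AM05}, and the second in \cite{GK17}.

\begin{prop}\label{PropCopy}
If $f$ has a circuit of depth $d$ with $t$ negations, then it is determined by fewer than $2^{t+1}$ monotone formulae of size at most $2^d$. If $f$ has a formula of size $s$ with $t$ negations, then it is determined by at most $6t+1$ monotone formulae of size at most $s$.
\end{prop}

\begin{proof}
For circuits we use induction on $t$, the case $t=0$ being unfolding. Choose a negation gate whose input $\alpha$ is computed without negations, and replace the gate once by $\fff$ and once by $\ttt$. The two resulting circuits have fewer negations, and together with $\alpha$ they determine $f$. This gives at most $1+2(2^t-1)$ formulae.

For formulae, let $t\ge1$ and trace the paths from the negation gates to the root. Mark the negation gates and the binary gates at which two paths merge; there are at most $t-1$ of the latter. Deleting the marked gates leaves one piece for each of their input wires and one for the output, so at most $3t-1$ pieces. Each piece is a monotone formula with at most one hole, where a marked gate was plugged in, because two holes would produce a merge inside the piece. Replace each piece $\xi\{\ \}$ with a hole by the two formulae $\xi\{\fff\}$ and $\xi\{\ttt\}$. Proceeding from the leaves, the values of the resulting formulae determine those of all marked gates and of the output.
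\end{proof}

\begin{rem}\label{RemPot}
Let monotone formulae $\alpha_1,\dots,\alpha_m$ determine $f$, and let $\Phi=\alpha_1+\dots+\alpha_m$. Then $\Phi$ is monotone and $0\le\Phi\le m$. If $x\le y$ and $f(x)\ne f(y)$, then $\Phi(y)\ge\Phi(x)+1$. This is the counting principle behind Markov's theorem.
\end{rem}

%-------------------------------------------------------------------------------
\subsection{Slicing}

We now extend to several slices the idea of Berkowitz that negations are useless on one slice \cite{Ber82}.

\begin{prop}\label{PropUpper}
Let $f$ be a monotone function of $n\ge2$ variables with a circuit of depth $d$, and let $0\le t\le n$. Then $f$ has
\begin{enumerate}
\item a circuit with at most $t$ negations and depth $O(\lceil(n+1)/2^t\rceil\,d+\log n)$;
\item a formula with at most $t$ negations and depth $O(\lceil(n+1)/(t+1)\rceil\,d+\log n)$.
\end{enumerate}
\end{prop}

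\begin{proof}
Consider $K$ consecutive weights, and inputs $x$ and $y$ with weights among them such that $f(x)=1$ and $f(y)=0$. The players exchange their weights. As long as $|y|\ge|x|$, they use the circuit to find an $i$ with $x_i\ne y_i$. If $x_i=1$ they stop. Otherwise $y_i$ is changed to $0$, which preserves $f(y)=0$. After at most $K$ rounds $|y|<|x|$, and a monotone formula for $T_{|x|}$ yields an $i$ with $x_i>y_i$. Since $x_i=1$, this position has not been changed. By Proposition~\ref{PropFacts}(\ref{ItKW}), a monotone formula of depth $O(Kd+\log n)$ agrees with $f$ on these $K$ weights.

Cut the weights into $B$ intervals of length $K=\lceil(n+1)/B\rceil$, and let $\beta_j$ be the formula for the interval starting at $jK$. Then
\[
f=\bigvee_{0\le j<B}\bigl(T_{jK}\wedge\neg T_{(j+1)K}\wedge\beta_j\bigr)\quad,
\]
and the last negated conjunct can be omitted. Taking $B=t+1$ gives the formula.

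For the circuit we can assume $t\le\lceil\log(n+1)\rceil$, and we take $B=2^t$. The bits $u_j=T_{jK}$, for $1\le j<B$, are sorted, so they can be inverted with $t$ negations in depth $O(t)$, as in \cite{Fis75}. Indeed, let $h=B/2$ and $c=\neg u_h$, and recursively invert the sorted bits $u'_j=(c\wedge u_j)\vee u_{h+j}$, for $1\le j<h$. Then $\neg u_j=c\wedge\neg u'_j$ and $\neg u_{h+j}=c\vee\neg u'_j$.
\end{proof}

%===============================================================================
\section{Apparent Steps}

In this section we prove a monotone lower bound for two sets of inputs whose weights differ by $K$, and we turn it into a statement about distributions. It is convenient to work with integer counters instead of bits, because counters can be shifted.

%-------------------------------------------------------------------------------
\subsection{Counters and Ranks}

\begin{defi}
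A \emph{frame} is a pair $(q,D)$ of integers, where $q$ is a power of two, larger than a suitable absolute constant, and $2\le D\le\sqrt q/2$. Its set of \emph{cells} is $S=(\F_q\setminus\{0\})\times\F_q$, and $r=|S|\le q^2$. Let $G$ be the additive group of $D\times D$ Hankel matrices over $\F_q$, \emph{i.e.}, those whose entry $(i,j)$ depends only on $i+j$; so, $|G|=q^{2D-1}$. To the cell $a=(u,\lambda)$ we associate
\[
H_a=u\,v_\lambda v_\lambda^{\mathsf T}\in G\quad,\qquad\text{where}\qquad v_\lambda=(1,\lambda,\dots,\lambda^{D-1})^{\mathsf T}\quad.
\]
For $z\in\Z^S$ we define the \emph{level} $\lev z=\sum_az_a$, the matrix $H(z)=\sum_az_aH_a$, and its rank $\rk z$. The unit vectors of $\Z^S$ are denoted by $e_a$.
\end{defi}

The last item below is the small-bias property of the powering construction of \cite{AGHP92}.

\begin{lem}\label{LemFrame}
In every frame:
\begin{enumerate}
\item\label{ItMono} the function $\lev z-\rk z$ is monotone on $\Z^S$;
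\item\label{ItVand} if $a_i=(1,\lambda_i)$ for distinct $\lambda_1,\dots,\lambda_D$, then $E_\rho=e_{a_1}+\dots+e_{a_\rho}$ has $\rk E_\rho=\rho$, for $0\le\rho\le D$;
\item\label{ItSym} there is a transitive group $\Gamma$ of permutations of $S$ that preserves $\lev$ and $\rk$;
\item\label{ItBias} every nontrivial character $\chi\colon G\to\{\pm1\}$ satisfies $\bigl|\frac1r\sum_a\chi(H_a)\bigr|\le q^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Adding $e_a$ raises the level by one and the rank by at most one.

(2) We have $H(E_\rho)=VV^{\mathsf T}$, where $V$ is a $D\times\rho$ Vandermonde matrix. As $V$ is injective and $V^{\mathsf T}$ is surjective, the rank is $\rho$.

(3) Take the maps $\gamma\colon(u,\lambda)\mapsto(cu,\lambda+d)$, with $c\ne0$. There is a unitriangular matrix $U$ such that $v_{\lambda+d}=Uv_\lambda$ for all $\lambda$, so $H(\gamma z)=c\,UH(z)U^{\mathsf T}$.

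(4) We have $\chi(H_{(u,\lambda)})=(-1)^{\Tr(u\,p(\lambda))}$ for a nonzero polynomial $p$ of degree at most $2D-2$. The average over $u$ is $1$ at the roots of $p$ and $-1/(q-1)$ elsewhere. So, the average over $S$ lies between $-1/(q-1)$ and $2D/q$.
\end{proof}

\begin{defi}
A \emph{counter formula} is a monotone formula whose leaves are units or tests $[z_a\ge\theta]$, with $a\in S$ and $\theta\in\Z$. For $1\le K\le D$ and $b\in G$, we define
\begin{align*}
X      &=\{\,x\in\Z^S\mid\|x\|_\infty\le q^6,\ \lev x=0,\ H(x)=0\,\}\quad,\\
Y_{K,b}&=\{\,y\in\Z^S\mid\|y\|_\infty\le q^6,\ \lev y=K,\ H(y)=b\,\}\quad.
\end{align*}
\end{defi}

\begin{rem}\label{RemShift}
Translating the argument of a counter formula, or permuting the cells, gives a counter formula of the same size.
\end{rem}

If $b$ has rank greater than $K$, then no element of $X$ is below an element of $Y_{K,b}$, so some counter formula separates the two sets. We now see that it has to be large.

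%-------------------------------------------------------------------------------
\subsection{A Signed Measure}

We bound the number of rectangles in a partition by weighing them with a signed measure, as in \cite{KKN95}. The weight of a pair $(x,y)$ depends on $y-x$, and imitates a sum of $K$ random unit vectors conditioned on having matrix $b$. That condition may be impossible to meet, so we express it as a Fourier sum and suppress the small terms. Truncations in a similar spirit are used in proof complexity \cite{BHK19,dRPR23}.

We use Laurent polynomials in variables $\omega=(\omega_a)_{a\in S}$, and we write $\omega^v=\prod_a\omega_a^{v_a}$. The \emph{torus} is the set where $|\omega_a|=1$ for all $a$.

\begin{lem}\label{LemPoly}
For $1\le K\le D$ and $b\in G$, there are Laurent polynomials $P$ and $P_a$, for $a\in S$, such that:
\begin{enumerate}
\item every monomial $\omega^v$ of $P$ has $\lev v=K$, $H(v)=b$ and $\|v\|_\infty\le2q^2$;
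\item $|P(1,\dots,1)|\ge1/2$;
\item no negative power of $\omega_a$ occurs in $P_a$, and $|P-P_a|\le3q^{2/5-K/6}$ on the torus.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta=q^{-1/5}$ and, for each character $\chi$ of $G$, let
\[
\mu_\chi(\omega)=\frac1r\sum_a\chi(H_a)\,\omega_a\quad.
\]
On the torus, $|\mu_\chi|\le1$, and $|\mu_\chi(\omega)|^2=\mu_\chi(\omega)\mu_\chi(\omega^{-1})$ is a Laurent polynomial.

We first claim that, at each point of the torus, at most $2\delta^{-2}$ characters have $|\mu_\chi|\ge\delta$. This is the usual large sieve argument. Suppose that $k\ge1$ characters do, and choose numbers $c_\chi$ of modulus one with $c_\chi\mu_\chi=|\mu_\chi|$. Summing over these characters, the Cauchy--Schwarz inequality and Lemma~\ref{LemFrame}(\ref{ItBias}) give
\[
k^2\delta^2\le\Bigl|\frac1r\sum_a\omega_a\sum_\chi c_\chi\chi(H_a)\Bigr|^2
\le\frac1r\sum_a\Bigl|\sum_\chi c_\chi\chi(H_a)\Bigr|^2\le k+k^2q^{-1/2}\quad.
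\]
The claim follows, because $q^{-1/2}\le\delta^2/2$.

Let $\varphi(u)$ be the probability of at least $6\delta^2q^2$ successes in $q^2$ independent trials with success probability $u$. This is a polynomial of degree at most $q^2$, it maps $[0,1]$ into itself, and $\varphi(1)=1$. Let $\varepsilon=\exp(-2q^{6/5})$. By Proposition~\ref{PropFacts}(\ref{ItHoe}),
\[
\varphi(u)\le\varepsilon\quad\text{for }u\le4\delta^2\qquad\text{and}\qquad
\varphi(u)\ge1-\varepsilon\quad\text{for }u\ge9\delta^2\quad.
\]
Note that $|G|\varepsilon\le q^{-D}$. We define
\[
P=\sum_\chi\chi(b)\,\mu_\chi^K\,\varphi\bigl(|\mu_\chi|^2\bigr)
\qquad\text{and}\qquad
P_a=\sum_\chi\chi(b)\,\mu_\chi^K\,\varphi\bigl(|\mu_\chi-\chi(H_a)\omega_a/r|^2\bigr)\quad.
\]

(1) The summand of $P$ for the trivial character only has monomials $\omega^v$ with $\lev v=K$ and $\|v\|_\infty\le K+q^2$. The summand for $\chi$ is obtained from it by multiplying the coefficient of $\omega^v$ by $\chi(b+H(v))$. The sum over $\chi$ cancels this coefficient unless $H(v)=b$.

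(2) At $(1,\dots,1)$ the trivial character contributes $1$. Every other one has $|\mu_\chi|\le q^{-1/2}\le\delta$, so their total contribution has modulus at most $|G|\varepsilon\le1/2$.

(3) In $P_a$, the argument of $\varphi$ does not involve $\omega_a$, so $\omega_a$ has no negative exponent. The two moduli inside $\varphi$, in $P$ and in $P_a$, are at most $1$ and differ by at most $1/r\le\delta$. Hence, if $|\mu_\chi|<\delta$ or $|\mu_\chi|>4\delta$, the two summands for $\chi$ differ by at most $\varepsilon$. By the claim, at most $2\delta^{-2}$ characters remain, and for each of them the summands differ by at most $(4\delta)^K\le q^{-K/6}$. So, $|P-P_a|\le q^{-D}+2q^{2/5-K/6}$.
\end{proof}

\begin{thm}\label{ThSep}
For $1\le K\le D$ and $b\in G$, every counter formula that separates $X$ from $Y_{K,b}$ has size at least $q^{K/6-1}$.
\end{thm}

\begin{proof}
Write $P=\sum_v\pi(v)\omega^v$ and $P_a=\sum_v\pi_a(v)\omega^v$, and let $\zeta=3q^{2/5-K/6}$. Let $X_j$ and $Y_j$ be defined like $X$ and $Y_{K,b}$, but with the bound $2q^2j$ in place of $q^6$.

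There is an even $j<2q^3$ such that $|X_{j+2}|\le4|X_j|$. Otherwise, as $|X_0|=1$, we would have $4^{q^3}<|X_{2q^3}|\le(8q^5+1)^{q^2}$, which is false. Fix such a $j$, and note that $X_j\subseteq X$ and $Y_{j+1}\subseteq Y_{K,b}$. The support of $\pi$ is not empty, and for every $v$ in it we have $X_j+v\subseteq Y_{j+1}$ and $Y_{j+1}-v\subseteq X_{j+2}$. It follows that $|Y_{j+1}|\le4|X_j|$ and that
\begin{equation}\label{EqRoot}
\Bigl|\sum_{x\in X_j,\,y\in Y_{j+1}}\pi(y-x)\Bigr|=|X_j|\,|P(1,\dots,1)|\ge|X_j|/2\quad.
\end{equation}

Given a separating formula of size $s$, Proposition~\ref{PropFacts}(\ref{ItRect}) partitions $X_j\times Y_{j+1}$ into at most $s$ rectangles $X'\times Y'$. For each of them there are $a$ and $\theta$ such that $x_a\ge\theta>y_a$ throughout, and so $\pi_a(y-x)=0$ throughout. Therefore, integrating over the torus with its uniform probability measure,
\[
\sum_{x\in X',\,y\in Y'}\pi(y-x)
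=\int(P-P_a)(\omega)\Bigl(\sum_{x\in X'}\omega^x\Bigr)\Bigl(\sum_{y\in Y'}\omega^{-y}\Bigr)\,d\omega\quad.
\]
By the Cauchy--Schwarz inequality and Parseval's identity, the modulus of this is at most $\zeta\sqrt{|X'||Y'|}\le2\zeta|X_j|$. Comparing with \eqref{EqRoot}, we get $s\ge1/(4\zeta)\ge q^{K/6-1}$.
\end{proof}

\begin{rem}
The estimate for one rectangle is the easy half of Nehari's theorem on Hankel forms \cite{Neh57}.
\end{rem}

We can return from counters to bits as follows.

\begin{defi}\label{DefG}
A \emph{counter with range} $[\theta_0,\theta_1]$ consists of one Boolean variable for each integer $\theta$ with $\theta_0<\theta\le\theta_1$. Its \emph{value} is $\theta_0$ plus the number of these variables that are $1$. The \emph{unary code} of an integer $z$ sets variable $\theta$ to $[z\ge\theta]$. The code is monotone in $z$, and it has value $z$ whenever $z$ is in the range.

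The Boolean function $g_{q,D}$ has a counter with range $[-q^6,q^6]$ for each cell. It is $1$ if and only if the vector $z$ of their values satisfies $\lev z-\rk z\ge0$.
\end{defi}

\begin{cor}
The function $g_{q,D}$ is monotone and has at most $2q^8$ variables. There are $D$ consecutive weights below which it is $0$ and above which it is $1$. Its monotone formulae have size at least $q^{(D-1)/6-1}$.
\end{cor}

\begin{proof}
The function is monotone by Lemma~\ref{LemFrame}(\ref{ItMono}). It is $0$ at negative levels and $1$ from level $D$ onwards. If $b$ has rank $D$, then composing a monotone formula for it with the unary code gives a counter formula that separates $X$ from $Y_{D-1,b}$.
\end{proof}

\begin{rem}
For fixed $D$, this is a bound $n^{\Omega(D)}$ for a function in $\NC$ that lives on $D$ slices. The first part of the proof of Proposition~\ref{PropUpper} shows that no such function needs more than $n^{O(D)}$.
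\end{rem}

%-------------------------------------------------------------------------------
\subsection{From Sets to Distributions}

\begin{defi}
An \emph{$(s,\eta)$-apparent step for $(K,b)$} is a pair of independent random vectors $x\in X$ and $y\in Y_{K,b}$ such that $\Ex\,\alpha(x)\le\Ex\,\alpha(y)+\eta$ for every counter formula $\alpha$ of size at most $s$.
\end{defi}

Apparent steps come from the familiar combination of the minimax theorem and sampling (see, \emph{e.g.}, \cite{GHR92}).

\begin{prop}\label{PropStep}
Let $1\le K\le D$ and $b\in G$. If $n\ge q^3$ and $1\le s<q^{K/6-1}n^{-7c_0}$, then there is an $(s,n^{-3})$-apparent step for $(K,b)$.
\end{prop}

\begin{proof}
Write $Y=Y_{K,b}$; this set is not empty, by Theorem~\ref{ThSep}. Consider the zero-sum game where one player chooses $(x,y)\in X\times Y$ and the other chooses a counter formula $\alpha$ of size at most $s$ and receives $\alpha(x)-\alpha(y)$. The game is finite if we identify formulae that agree on $X\cup Y$. If its value is at most $n^{-3}$, the marginals of an optimal distribution on pairs form the desired step.

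Otherwise, some distribution on formulae has expected payoff above $n^{-3}$ against every pair. Draw $n^7$ formulae $\alpha_i$ from it, independently. For a fixed pair, the probability of $\sum_i\alpha_i(x)\le\sum_i\alpha_i(y)$ is at most $\exp(-n/2)$. Since $|X||Y|\le(2q^6+1)^{2q^2}<\exp(q^3/2)$, some sample has $\sum_i\alpha_i(x)>\sum_i\alpha_i(y)$ for all pairs. A threshold of the $\alpha_i$ then separates $X$ from $Y$. It has size at most $n^{7c_0}s$, against Theorem~\ref{ThSep}.
\end{proof}

%===============================================================================
\section{Apparent Chains}

We now define the hard function and prove the main results. The function $\lev z-\rk z$ can be made to oscillate by alternating apparent and real steps, but only until the rank reaches $D$. After that it rises for good. To compensate for the rise we use many copies of a smaller function $g_{q',D'}$, each of which can be switched off by one apparent step.

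%-------------------------------------------------------------------------------
\subsection{The Function}

\begin{defi}
For large $n$, let $\ell$ be the greatest integer with $2^{20\ell^2}\le n$. The \emph{large} and the \emph{small} frame are
\[
(q,D)=(2^{\ell^2},2^{16\ell})\qquad\text{and}\qquad(q',D')=(2^{2\ell},2^{\ell-1})\quad;
\]
so, $q^{20}\le n\le q^{21}$. The symbols $S$, $r$ and $\Gamma$ refer to the large frame. Let
\[
N=\lfloor n/(9D)\rfloor\qquad\text{and}\qquad A=\lceil2DN/r\rceil\quad.
\]
The function $f_n$ has a counter with range $[-A,2A]$ for each cell of $S$, and $z\in\Z^S$ is the vector of their values. It also has $N$ disjoint blocks $w_1,\dots,w_N$ of inputs for $g=g_{q',D'}$. Its value is $1$ if and only if
\begin{equation}\label{EqF}
\lev z-\rk z+2D\sum_{j=1}^Ng(w_j)\;\ge\;2DN\quad.
\end{equation}
Each block has at most $2(q')^8=2D$ variables, so we have used at most $3Ar+2DN\le8DN+3r\le n$ variables. We add unused ones to make $n$.
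\end{defi}

\begin{prop}\label{PropNC}
The functions $f_n$ are monotone, computable in polynomial time, and in $\NC$.
\end{prop}

\begin{proof}
Monotonicity follows from Lemma~\ref{LemFrame}(\ref{ItMono}). Regard $H(z)$ as an $\F_2$-linear map on a space of dimension $\ell^2D$; its rank is then $\ell^2\rk z$. Each entry of its matrix over $\F_2$ is a parity of input bits, possibly negated. By Proposition~\ref{PropFacts}(\ref{ItRank}), the rank can be computed in further depth $O(\log^2(\ell^2D))=O(\ell^2)=O(\log n)$. The same holds in the small frame. What remains is iterated addition and comparison, which are in $\NC$. Both fields have at most $n$ elements, so the computation also takes polynomial time.
\end{proof}

%-------------------------------------------------------------------------------
\subsection{The Chain}

In this subsection we fix an integer $K$ with $1\le K\le2^{\sqrt{\log n}/10}$, and we set
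\[
s=n^{K/126-7c_0-1}\quad,\qquad\kappa=K+1\quad,\qquad J=\lfloor D/(K+2)\rfloor\quad.
\]
We assume that $s\ge1$. Since $\log n\le21\ell^2$, we have $K\le2^{\ell/2}$. In particular $J\ge1$ and $J\kappa+1\le D$. With $a_i$ and $E_\rho$ as in Lemma~\ref{LemFrame}(\ref{ItVand}), let
\[
b_i=H(E_{i\kappa+1})-H(E_{(i-1)\kappa})\qquad\text{for }1\le i\le J\quad,
\]
and let $b'$ be a matrix of rank $D'$ in the small frame.

Proposition~\ref{PropStep} provides $(s,n^{-3})$-apparent steps for each $(K,b_i)$ in the large frame, and for $(D'-1,b')$ in the small one. Indeed, $sn^{7c_0}=n^{K/126-1}<q^{K/6-1}$, and for large $\ell$ we also have
\[
n^{K/126}\le2^{\ell^22^{\ell/2}/6}<(q')^{(D'-1)/6-1}\quad.
\]

An apparent step replaces a random vector $x$ by a random vector $y$, so $x$ has to be part of the input beforehand. We put all the vectors $x$ in the input from the start. They have mean zero after a random symmetry, so their sum takes up little room.

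\begin{defi}\label{DefChain}
For $1\le j\le N$ and $1\le i\le J$, take the following, all independently: an apparent step $(x_{j,i},y_{j,i})$ for $(K,b_i)$, an apparent step $(x'_j,y'_j)$ for $(D'-1,b')$, and a uniformly random $\gamma_j\in\Gamma$.

A \emph{state} consists of vectors $z_1,\dots,z_N$ of the large frame and $w_1,\dots,w_N$ of the small one. It stands for the input of $f_n$ made of the unary codes of
\[
z=\gamma_1z_1+\dots+\gamma_Nz_N
\]
and of $w_1,\dots,w_N$, with the unused variables set to $0$. Initially $z_j=\sum_ix_{j,i}$ and $w_j=x'_j$. The \emph{chain} goes through $N$ \emph{phases}, in order, and phase $j$ performs these steps:
\begin{enumerate}
\item \emph{Oscillate.} For $i=1,\dots,J$:
\begin{enumerate}
\item[(a)] replace the summand $x_{j,i}$ of $z_j$ by $y_{j,i}$;
\item[(b)] add $e_{a_{i\kappa+1}}$ to $z_j$.
\end{enumerate}
\item \emph{Clear the matrix.} Add $E_{J\kappa}+2(D-J\kappa)e_{a_1}$ to $z_j$.
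\item \emph{Switch off a block.} Replace $w_j=x'_j$ by $y'_j$.
\end{enumerate}
\end{defi}

\begin{lem}\label{LemFlip}
At each step of kind\/ \textup{(1b)}, the value of $f_n$ changes from $0$ to $1$ with probability at least $1/2$.
\end{lem}

\begin{proof}
The level and the matrix of $z_j$ are not random. Since $\F_q$ has characteristic two, they evolve as follows:
\[
\begin{array}{l|c|c}
                                  &\lev z_j &H(z_j)\\\hline
\text{before phase $j$}           &0        &0\\
\text{after step (1a) for $i$}    &i\kappa-1&H(E_{i\kappa+1})\\
\text{after step (1b) for $i$}    &i\kappa  &H(E_{i\kappa})\\
\text{from step (2) onwards}      &2D       &0
\end{array}\quad.
\]
So, during step (1) of phase $j$, Lemma~\ref{LemFrame}(\ref{ItSym}) gives $\lev z=2D(j-1)+\lev z_j$ and $\rk z=\rk z_j$. Moreover, $g$ is $0$ on the blocks before $j$ and $1$ on the other $N-j+1$. If $z\in[-A,2A]^S$, the left-hand side of \eqref{EqF} is therefore $2DN+\lev z_j-\rk z_j$. This is $2DN-2$ just before a step (1b), and $2DN$ just after it.

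It remains to see that $z$ is likely to be in range. At any given moment, the vectors $\gamma_jz_j$ are independent, and their entries have modulus at most $Jq^6+2D\le q^7$. As $\Gamma$ is transitive, each entry of $z$ has mean $(\lev z)/r$, which lies in $[0,A]$. We have $A\ge N/q^2$ and $N\ge2q^{19}$. By Proposition~\ref{PropFacts}(\ref{ItHoe}), a given entry is out of range with probability at most
\[
2\exp\bigl(-A^2/(2Nq^{14})\bigr)\le2\exp\bigl(-N/(2q^{18})\bigr)\le2\exp(-q)\quad.
\]
A union bound over the cells, before and after the step, gives $4q^2\exp(-q)\le1/2$.
\end{proof}

\begin{thm}\label{ThList}
Let $n$ be large and let $K$ be an integer with $1\le K\le2^{\sqrt{\log n}/10}$. If $f_n$ is determined by $m$ monotone formulae of size at most $n^{K/126-7c_0-1}$, then $m\ge n/(200K)$.
\end{thm}

\begin{proof}
We can assume that $1\le m\le n$, and so that $s\ge1$. We follow the expectation of the sum $\Phi$ of Remark~\ref{RemPot} along the chain.

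Steps (1b) and (2) add nonnegative vectors to $z$, and unary coding is monotone, so they never decrease $\Phi$. By Lemma~\ref{LemFlip} and Remark~\ref{RemPot}, each of the $JN$ steps (1b) increases $\Ex\,\Phi$ by at least $1/2$.

Consider a step (1a), and condition on all the random choices other than $x_{j,i}$ and $y_{j,i}$. By Remark~\ref{RemShift}, each of the $m$ formulae becomes a counter formula of size at most $s$, which is applied to $x_{j,i}$ before the step and to $y_{j,i}$ after it. So, $\Ex\,\Phi$ decreases by at most $mn^{-3}$. The same holds for step (3), in the small frame. There are $(J+1)N\le n$ steps of these two kinds, so together they lose at most $1$.

Finally, $0\le\Phi\le m$, $J\ge D/(6K)$ and $N\ge n/(10D)$, so
\[
m\ge\frac{JN}2-1\ge\frac n{120K}-1\ge\frac n{200K}\quad.\qedhere
\]
\end{proof}

%-------------------------------------------------------------------------------
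\subsection{Negation Thresholds}

We can now put together the two eliminations of Section~3 and the chain.

\begin{thm}\label{ThMain}
There is a constant $K_0$ such that the following hold for the monotone functions $f_n$ in $\NC$, for large $n$ and $K_0\le K\le2^{\sqrt{\log n}/10}$, with absolute implied constants.
\begin{enumerate}
\item The least depth of a circuit for $f_n$ with at most $\log(n/K)$ negations is $\Theta(K\log n)$.
\item The least size of a formula for $f_n$ with at most $n/K$ negations is $n^{\Theta(K)}$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds follow from Propositions~\ref{PropUpper} and \ref{PropNC}. For the lower bounds, Proposition~\ref{PropCopy} gives, in both cases, at most $7n/K$ monotone formulae that determine $f_n$. Let $K'=\lfloor K/1500\rfloor$, so that $7n/K<n/(200K')$. By Theorem~\ref{ThList}, one of the formulae has size greater than $n^{K'/126-7c_0-1}$, which is $n^{\Omega(K)}$ if $K_0$ is large enough. This size is at most $2^d$ for a circuit of depth $d$, and at most the size of the given formula in the other case.
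\end{proof}

\begin{cor}\label{CorMain}
Let $t\colon\mathbb N\to\mathbb N$.
\begin{enumerate}
\item Every monotone family in $\NC$ has circuits of depth $O(\log n)$ with at most $t(n)$ negations if and only if $t(n)\ge\log n-O(1)$.
\item Every monotone family in $\NC$ has formulae of polynomial size with at most $t(n)$ negations if and only if $t(n)=\Omega(n)$.
\end{enumerate}
\end{cor}

\begin{proof}
The conditions are sufficient by Proposition~\ref{PropUpper}. If one of them fails, then, for every constant $K$, the corresponding part of Theorem~\ref{ThMain} applies to infinitely many $f_n$.
\end{proof}

\begin{rem}
The same thresholds limit what can be shown for harder functions without a breakthrough. By Proposition~\ref{PropUpper}, a monotone family that needs superlogarithmic depth with $\log n-c$ negations, for some fixed $c$, is not in $\NC$. The same is true of one that needs superpolynomial formula size with $n/c$ negations.
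\end{rem}

%===============================================================================
\section{Conclusions}

We have found how many negations monotone functions need in logarithmic depth, up to an additive constant, and in polynomial formula size, up to a constant factor. Below these thresholds, and throughout the range of Theorem~\ref{ThMain}, each negation removed from a circuit doubles the depth required, up to a fixed overall factor.

The argument never looks at how a circuit combines the results of its negations. After cutting and copying, only the number and size of the copies matter, much as only the atomic flow of a derivation matters in \cite{GG08}. As a result, Theorem~\ref{ThList} holds for an arbitrary function applied on top of the monotone formulae.

The main question that we leave open is whether polynomial-size circuits of unrestricted depth also need $\log n-O(1)$ negations. The copying, the sampling and the chain all apply to circuits. The one ingredient that does not is Theorem~\ref{ThSep}, which counts the rectangles of a partition. It would be enough to prove a bound $q^{h(K)}$ for monotone circuits in that theorem, for some function $h$ tending to infinity, since any sufficiently hard monotone function can play the role of $g$.

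It would also be interesting to know whether natural functions, such as matching or connectivity, need as many negations as $f_n$, and how few slices suffice for a monotone formula lower bound that exceeds the best known general ones.

%===============================================================================
\end{document}
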